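# The Bourgain–Brezis–Mironescu formula in Orlicz spaces by a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernández Bonder and Salort proved that the normalized fractional Orlicz–Sobolev modular converges to a local modular as $s\uparrow1$. We give a one-page proof. The substitution $\xi=h/|h|^s$ absorbs the factor $1-s$ and turns the fractional difference quotient into an ordinary one, so the limit can be taken one direction at a time. The proof needs no smooth approximation, Taylor expansion, weak lower semicontinuity theorem, or theory of Orlicz spaces.

## 1. Introduction

### The theorem

Throughout, $G:[0,\infty)\to[0,\infty)$ is convex, $G(0)=0$ and $G\not\equiv0$. Then $G$ is continuous and nondecreasing, and $G(a)/a$ is nondecreasing. Put
$$
\kappa=\lim_{a\to\infty}\frac{G(a)}a\in(0,\infty].
$$
Let $B$ be the open unit ball and $S$ the unit sphere of $\mathbb R^n$, $n\ge1$. For $0<s<1$ define
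$$
\Phi(f)=\int_{\mathbb R^n}G(|f|)\,dx,\qquad
J_s(u)=(1-s)\iint_{\mathbb R^n\times\mathbb R^n}G\Big(\frac{|u(x)-u(y)|}{|x-y|^s}\Big)\frac{dx\,dy}{|x-y|^n},
$$
and
$$
\tilde G(a)=\int_B G(a|\xi_n|)\,\frac{d\xi}{|\xi|^n}.
$$
Integrals and limits of nonnegative quantities may equal $+\infty$.

**Theorem 1.** *Let $u\in L^1_{\rm loc}(\mathbb R^n)$ satisfy $\Phi(2u)<\infty$.*

*(a) If $u\in W^{1,1}_{\rm loc}$, then $\displaystyle\lim_{s\uparrow1}J_s(u)=\int_{\mathbb R^n}\tilde G(|\nabla u|)\,dx$.*

*(b) If $u\notin W^{1,1}_{\rm loc}$ and $\kappa=\infty$, then $\displaystyle\lim_{s\uparrow1}J_s(u)=\infty$.*

*The corresponding lower bounds on $\liminf_{s\uparrow1} J_s(u)$ hold without the assumption $\Phi(2u)<\infty$.*

This gives the main theorem of Fernández Bonder and Salort [FS1, Theorem 4.1], as the following remarks explain.

* **Hypotheses.** In [FS1], $G$ also satisfies $G(a)/a\to0$ as $a\to0$ and the $\Delta_2$ condition $G(2a)\le CG(a)$. The assumption on $u$ is $\Phi(u)<\infty$. It then implies $\Phi(2u)<\infty$, and it implies $u\in L^1_{\rm loc}$ because $\kappa>0$.

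* **The limit function.** In [FS1], $\tilde G(a)$ is the limit, assumed to exist, of
$$
(1-s)\int_0^1\int_S G(a|\omega_n|r^{1-s})\,d\omega\,\frac{dr}r .
$$
Setting $t=r^{1-s}$ shows that this equals our $\tilde G(a)$ for every $s$.

* **Membership in $W^{1,G}$.** Restricting the integral to $|\xi_n|>1/2$ gives $\tilde G(a)\ge c\,G(a/2)$ with $c=c(n)>0$. So when $\kappa=\infty$, a finite $\liminf J_s(u)$ forces $u\in W^{1,1}_{\rm loc}$ and $\Phi(\nabla u/2)<\infty$. That is, $u\in W^{1,G}$.

* **The condition $\kappa=\infty$ in (b) is necessary.** It is absent from [FS1, Definition 2.1], but is implicit in the use of reflexivity there, and is explicit in [FS2]. The function $G(a)=\sqrt{1+a^2}-1\le a$ satisfies that definition. For $n=1$ and $u=\mathbf 1_{(0,1)}\notin W^{1,1}_{\rm loc}$, however,
$$
J_s(u)\le(1-s)\int_{\mathbb R}\frac{2\min\{|h|,1\}}{|h|^{1+s}}\,dh=\frac4s .
$$
Section 3 gives the exact limit when $\kappa<\infty$. Thus the limit is determined for every $G$ and $u$ admitted in [FS1].

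### Earlier proofs

The case $G(a)=a^p$ is due to Bourgain, Brezis and Mironescu [BBM], and to Dávila [D] for $p=1$ and $BV$ functions. Ponce [P] treated convex functions of ordinary difference quotients.

The proof in [FS1] starts with $C^2_c$ functions, extends the formula by density, and obtains the converse by truncation, mollification and reflexivity. Alberico, Cianchi, Pick and Slavíková [ACPS] removed the $\Delta_2$ condition and also considered linear growth and $BV$ functions. Ceresa Dussel, Fernández Bonder and Salort [CFS] proved $\Gamma$-convergence without $\Delta_2$.

The simplest earlier proof I know is that of [FS2, Theorem 4.2], from November 2026. It proves Theorem 1 for $u$ in the Orlicz space, when $G$ is positive on $(0,\infty)$ and superlinear at $0$ and $\infty$. Its upper bound comes from Jensen's inequality. For the lower bound it mollifies $u$, computes the limit at each point $x$ by a Taylor estimate, and removes the mollification by weak compactness and weak lower semicontinuity.

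### What is new

The contribution is the proof. The substitution $t=r^{1-s}$ already occurs in [CFS, FS2], where it is applied after the increment of $u$ has been replaced by a gradient. Here it is applied to $J_s(u)$ itself, giving the exact identity (3) below. We then take the limit at a fixed direction $\xi$ instead of a fixed point $x$. This requires no smoothness, and most of the earlier argument becomes unnecessary.

| Ingredient of the proof in [FS2] | In the present proof |
|---|---|
| $C^2$ bounds for mollifications, by the Orlicz Hölder inequality (Lemma 2.3) | Not needed |
| Mollification decreases $J_s$ (Lemma 2.4) | Not needed |
| Convexity and growth of $\tilde G$ (Proposition 2.7) | Not needed for the limit |
| Second-order Taylor estimate (Lemma 2.11) | Not needed |
| Jensen upper bound and tail estimate (Lemma 2.12) | Kept; the same averaging formula now also gives the lower bound |
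| De la Vallée-Poussin, Dunford–Pettis and weak lower semicontinuity (Lemma 4.1) | Not needed for (a); replaced by a short truncation argument for (b) |

Our only lemma for Theorem 1 is the classical difference-quotient criterion (compare [GT, §7.11]), written for $G$ and proved in full. Its truncation step is the usual one for uniformly integrable families. The upper bound and tail estimate are those of [ACPS, CFS, FS2].

Section 2 is the entire proof of Theorem 1. Sections 3 and 4 are supplements and are not used in it.

## 2. Proof of Theorem 1

For $\xi\in\mathbb R^n$ and $\tau>0$ write
$$
D^\xi_\tau u(x)=\frac{u(x+\tau\xi)-u(x)}{\tau},
$$
and let $\partial_\xi u$ be the distributional derivative along $\xi$.

**Lemma 2.** *Let $u\in L^1_{\rm loc}$ and $\xi\in\mathbb R^n$.*

*(i) If $\partial_\xi u\in L^1_{\rm loc}$, then $\Phi(D^\xi_\tau u)\le\Phi(\partial_\xi u)$ for all $\tau>0$, and $\Phi(D^\xi_\tau u)\to\Phi(\partial_\xi u)$ as $\tau\to0$.*

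*(ii) If $\partial_\xi u\notin L^1_{\rm loc}$ and $\kappa=\infty$, then $\Phi(D^\xi_\tau u)\to\infty$ as $\tau\to0$.*

*Proof.* Let $\varphi\in C_c^\infty$. Moving the difference quotient onto $\varphi$ and using the fundamental theorem of calculus gives
$$
\int \varphi\,D^\xi_\tau u\,dx=\int_0^1\big\langle\partial_\xi u,\varphi(\cdot-\theta\tau\xi)\big\rangle\,d\theta. \tag{1}
$$
In particular, $D^\xi_\tau u\to\partial_\xi u$ in distributions as $\tau\to0$.

(i) With $f=\partial_\xi u$, identity (1) says that
$$
D^\xi_\tau u=\int_0^1f(\cdot+\theta\tau\xi)\,d\theta\qquad\text{a.e.}
$$
Jensen's inequality gives $\Phi(D^\xi_\tau u)\le\Phi(f)$. Continuity of translations gives $D^\xi_\tau u\to f$ in $L^1_{\rm loc}$. Fatou's lemma, along a.e. convergent subsequences, then gives $\liminf_{\tau\to0}\Phi(D^\xi_\tau u)\ge\Phi(f)$.

(ii) Suppose instead that $f_j=D^\xi_{\tau_j}u$ satisfies $\Phi(f_j)\le M<\infty$ for some sequence $\tau_j\to0$. For large integers $m$,
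$$
\int_{\{|f_j|>m\}}|f_j|\,dx\le\varepsilon_m:=\frac{Mm}{G(m)},
$$
and $\varepsilon_m\to0$ because $\kappa=\infty$. For each $m$, let $g_m$ be a weak-$*$ subsequential limit in $L^\infty$ of the bounded sequence $(f_j\mathbf 1_{\{|f_j|\le m\}})_j$. Then
$$
|\langle\partial_\xi u-g_m,\varphi\rangle|\le\varepsilon_m\|\varphi\|_\infty\qquad(\varphi\in C_c^\infty).
$$
Hence $\|g_m-g_l\|_{L^1}\le\varepsilon_m+\varepsilon_l$. So $g_m$ converges in $L^1_{\rm loc}$, and its limit is $\partial_\xi u$. This is a contradiction. ∎

*Proof of Theorem 1.* Put $y=x+h$ and write $J_s=N_s+T_s$, where $N_s$ is the part with $|h|<1$. For $|h|\ge1$, convexity gives
$$
\Phi\Big(\frac{u(\cdot+h)-u}{|h|^s}\Big)\le|h|^{-s}\,\Phi(2u).
$$
Therefore
$$
0\le T_s(u)\le\frac{1-s}{s}\,|S|\,\Phi(2u)\longrightarrow0. \tag{2}
$$
This is the only use of $\Phi(2u)<\infty$. The lower bounds need only $T_s\ge0$.

In $N_s$ substitute $\xi=h/|h|^s$. In polar coordinates this is $t=r^{1-s}$, with $dt/t=(1-s)\,dr/r$. It maps $B\setminus\{0\}$ onto itself, and
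$$
(1-s)\frac{dh}{|h|^n}=\frac{d\xi}{|\xi|^n},\qquad h=\tau_s(\xi)\,\xi,\qquad \tau_s(\xi):=|\xi|^{s/(1-s)}=|h|^s .
$$
Hence
$$
\boxed{\;N_s(u)=\int_B\Phi\big(D^\xi_{\tau_s(\xi)}u\big)\,\frac{d\xi}{|\xi|^n}\;} \tag{3}
$$
For each $0<|\xi|<1$, the step $\tau_s(\xi)$ tends to $0$ as $s\uparrow1$.

(a) By Lemma 2(i), the integrand $\Phi(D^\xi_{\tau_s(\xi)}u)$ is at most $\Phi(\xi\cdot\nabla u)$ and converges to it. This bound and Fatou's lemma give
$$
\lim_{s\uparrow1}N_s(u)=\int_B\int_{\mathbb R^n}G(|\xi\cdot\nabla u|)\,dx\,\frac{d\xi}{|\xi|^n}=\int_{\mathbb R^n}\tilde G(|\nabla u|)\,dx .
$$
The last equality follows from Tonelli's theorem and rotation invariance.

(b) The set $\{\xi:\partial_\xi u\in L^1_{\rm loc}\}$ is a proper linear subspace of $\mathbb R^n$, so it has measure zero. By Lemma 2(ii), the integrand in (3) tends to $\infty$ for a.e. $\xi\in B$. Fatou's lemma gives $N_s(u)\to\infty$. ∎

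## 3. Supplement: linear growth

When $\kappa<\infty$, only the lemma changes. For earlier results of this kind see [D, P, ACPS]. The limit is a convex functional of a measure in the sense of Goffman and Serrin [GS].

**Theorem 3.** *Let $\kappa<\infty$, $u\in L^1_{\rm loc}$ and $\Phi(2u)<\infty$. If $u\in BV_{\rm loc}$, with Lebesgue decomposition $Du=\nabla u\,dx+D^{\rm sing}u$, then*
$$
\lim_{s\uparrow1}J_s(u)=\int_{\mathbb R^n}\tilde G(|\nabla u|)\,dx+\kappa\,|D^{\rm sing}u|(\mathbb R^n)\int_S|\omega_n|\,d\omega .
$$
*Otherwise the limit is $\infty$.*

*Proof.* Fix $\xi$. If $\partial_\xi u$ is a locally finite measure $f\,dx+\sigma$ with $\sigma$ singular, put $L(\xi)=\Phi(f)+\kappa|\sigma|(\mathbb R^n)$. Otherwise put $L(\xi)=\infty$. We claim that
$$
\Phi(D^\xi_\tau u)\le L(\xi),\qquad \lim_{\tau\to0}\Phi(D^\xi_\tau u)=L(\xi). \tag{4}
$$
We will use the following consequence of the monotonicity of $G(a)/a$:
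$$
G(a)\ge \frac{G(m)}m\,a-G(m)\qquad(a\ge0,\ m>0). \tag{5}
$$

If $\Phi(D^\xi_{\tau_j}u)$ is bounded along some $\tau_j\to0$, then (5) bounds $D^\xi_{\tau_j}u$ in $L^1_{\rm loc}$. By the Riesz representation theorem, $\partial_\xi u$ is then a measure. So it remains to prove (4) when $\partial_\xi u=f\,dx+\sigma$.

*Upper bound.* Write $D^\xi_\tau u=f_\tau+\sigma_\tau$, where $f_\tau=\int_0^1f(\cdot+\theta\tau\xi)\,d\theta$ and $\sigma_\tau\in L^1_{\rm loc}$. By (1), for every open set $V$,
$$
\int_V|\sigma_\tau|\,dx\le|\sigma|\big(V+[0,\tau]\xi\big). \tag{6}
$$
Since $G$ is $\kappa$-Lipschitz, Jensen's inequality and (6) give
$$
\Phi(D^\xi_\tau u)\le\Phi(f_\tau)+\kappa\|\sigma_\tau\|_{L^1}\le L(\xi).
$$

*Lower bound.* Let $A$ be a Borel set of Lebesgue measure zero that carries $\sigma$. Take compact sets $K\subset A$ and $C\subset\mathbb R^n\setminus A$, and a bounded open set $U\supset K$ disjoint from $C$.

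Since $|\sigma|(C)=0$, applying (6) to shrinking neighbourhoods of $C$ shows that $D^\xi_\tau u\to f$ in $L^1(C)$. Convergence in distributions gives
$$
\liminf_{\tau\to0}\int_U|D^\xi_\tau u|\,dx\ge|\partial_\xi u|(U)\ge|\sigma|(K).
$$
Using Fatou's lemma on $C$ and (5) on $U$, we obtain
$$
\liminf_{\tau\to0}\Phi(D^\xi_\tau u)\ge\int_CG(|f|)\,dx+\frac{G(m)}m|\sigma|(K)-G(m)|U| .
$$
Let $|U|\to0$, then $m\to\infty$, and take the supremum over $C$ and $K$. By inner regularity this proves (4).

*Conclusion.* By (2), (3), (4) and Fatou's lemma,
$$
\lim_{s\uparrow1}J_s(u)=\int_BL(\xi)\,\frac{d\xi}{|\xi|^n}.
$$
If $u\notin BV_{\rm loc}$, then $L=\infty$ outside a proper subspace. Otherwise write $D^{\rm sing}u=\nu\,|D^{\rm sing}u|$ with $|\nu|=1$, so that
$$
L(\xi)=\Phi(\xi\cdot\nabla u)+\kappa\int|\xi\cdot\nu|\,d|D^{\rm sing}u| .
$$
Tonelli's theorem and $\int_B|\xi\cdot\nu|\,|\xi|^{-n}d\xi=\int_S|\omega_n|\,d\omega$ finish the proof. ∎

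## 4. Supplement: sequences

Identity (3) also gives the lower bound in the companion result [FS1, Theorem 5.1]; see [CFS, FS2] for versions without $\Delta_2$. For completeness we prove the compactness assertion too. Convergence in $L^G_{\rm loc}$ means convergence on every ball in the Luxemburg norm $\|f\|_G=\inf\{\lambda>0:\Phi(f/\lambda)\le1\}$.

**Theorem 4.** *Let $\kappa=\infty$, $s_k\uparrow1$ and $\sup_k\big(\Phi(u_k)+J_{s_k}(u_k)\big)<\infty$. Then a subsequence converges in $L^G_{\rm loc}$ to some $u\in W^{1,1}_{\rm loc}$ with $\Phi(u)<\infty$, and*
$$
\int_{\mathbb R^n}\tilde G(|\nabla u|)\,dx\le\liminf_{k\to\infty}J_{s_k}(u_k).
$$

*Proof.* Pass to a subsequence that realizes the lower limit and has $s_k\ge1/2$.

*Compactness.* For $v\in L^1_{\rm loc}$ write $\Delta_hv=v(\cdot+h)-v$. We first prove a modular form of [FS2, Lemma 2.5], by the standard averaging over an intermediate point:
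$$
\Phi\Big(\frac{\Delta_hv}{8|h|^s}\Big)\le\frac{2^n}{|S|\log2}\,J_s(v)\qquad(h\ne0). \tag{7}
$$
For $0<r<|h|$ put $m=\lceil|h|/r\rceil\le2|h|/r$. If $z$ lies in the ball with centre $h/(2m)$ and radius $r/2$, then $z'=h/m-z$ lies in the same ball, and $|z|,|z'|<r$. The increment $\Delta_hv$ is a sum of $m$ translates of $\Delta_zv$ and $m$ translates of $\Delta_{z'}v$. Convexity and averaging over $z$ give
$$
\Phi\Big(\frac{r^{1-s}\Delta_hv}{4|h|}\Big)\le\Phi\Big(\frac{\Delta_hv}{2mr^s}\Big)\le\frac{2^n}{|B|r^n}\int_{|z|<r}\Phi\Big(\frac{\Delta_zv}{|z|^s}\Big)dz .
$$
Integrate against $(1-s)\,dr/r$ over the range $\frac12<(r/|h|)^{1-s}<1$, which has mass $\log2$. Since $\int_{|z|}^\infty r^{-n-1}dr=|z|^{-n}/n$, this yields (7).

By (7), $\|\Delta_hu_k\|_G\le C|h|^{1/2}$ for $|h|\le1$, uniformly in $k$. Hence $\|u_k*\rho_\delta-u_k\|_G\le C\delta^{1/2}$ for a standard mollifier $\rho_\delta$ with $\delta\le1$.

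By (5), which holds for every $G$, the $u_k$ are bounded in $L^1_{\rm loc}$. So for fixed $\delta$, the functions $u_k*\rho_\delta$ are bounded in $C^1$ on every ball. By the Arzelà–Ascoli theorem, $(u_k)$ is totally bounded in $L^G$ of every ball. A diagonal subsequence converges to some $u$ in $L^G_{\rm loc}$, hence in $L^1_{\rm loc}$. Fatou's lemma gives $\Phi(u)<\infty$.

*Lower bound.* Fix $0<|\xi|<1$ and $\tau>0$. Put $t_k=\tau_{s_k}(\xi)$ and $m_k=\lceil\tau/t_k\rceil$, so that $m_kt_k\to\tau$. The function $D^\xi_{m_kt_k}u_k$ is the mean of $m_k$ translates of $D^\xi_{t_k}u_k$, and it converges to $D^\xi_\tau u$ in $L^1_{\rm loc}$. Jensen's inequality and Fatou's lemma give
$$
\Phi(D^\xi_\tau u)\le\liminf_{k\to\infty}\Phi(D^\xi_{t_k}u_k).
$$
Let $\tau\to0$ and integrate in $\xi$. By (3) and Fatou's lemma,
$$
\int_B\lim_{\tau\to0}\Phi(D^\xi_\tau u)\,\frac{d\xi}{|\xi|^n}\le\liminf_{k\to\infty}J_{s_k}(u_k)<\infty .
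$$
As in Section 2, Lemma 2 now shows that $u\in W^{1,1}_{\rm loc}$ and that the left side equals $\int\tilde G(|\nabla u|)\,dx$. ∎
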